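\documentclass[11pt]{article}
\usepackage[top=28mm, bottom=28mm, left=35mm, right=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{example}{Example}[section]

\newcommand{\dl}{\pmb{\delta}_F}
\newcommand{\Fq}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Pseudofinite Difference Fields and Linear Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zou proved that coarse pseudofinite dimension is integer-valued and definable in ultraproducts of finite difference fields whose degrees grow fast enough. We give a short proof, in which a single formula tests the dimension of a set in any number of variables. The formula comes from Sipser's coding lemma. The same argument shows that coarse dimension is continuous in every infinite ultraproduct of finite fields with arbitrary extra structure. We also derive the strict order property and TP2 for Zou's fields by linear algebra.
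\end{abstract}

\section{Introduction}

The coarse dimension of a set in an ultraproduct of finite structures records the exponent of its size. It was developed in \cite{HW,Hru} and has become a standard tool for passing between model theory and combinatorics. Most applications need the dimension to be \emph{continuous}, meaning that formulas can separate small members of a definable family from large ones. In general this fails, and one repairs it by adding predicates to the language, as in \cite[2.1.6]{BB} and \cite[Example 2.3]{HS}. In pure finite fields no repair is needed, by the theorem of Chatzidakis, van den Dries and Macintyre \cite{CDM}.

Zou \cite{Zou} introduced a class $\mathcal S$ of ultraproducts of the difference fields $(\Fq_{p^{k_p}},x\mapsto x^p)$, with $k_p$ large compared to $p$. The main theorem of that paper \cite[Theorem 2.1 and Corollary 2.2]{Zou} says that in every $F\in\mathcal S$ the coarse dimension $\dl$ is integer-valued, definable and additive, although the theory of $F$ is far from tame. Hils, Hrushovski, Ye and Zou \cite{HHYZ} later identified the dimension of a quantifier-free type with its transformal transcendence degree, as conjectured in \cite{Zou}.

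Integrality is read off from the estimate of \cite{CDM}, whose constants enter the definition of $\mathcal S$. The main work is to prove definability, which \cite{Zou} does in three steps. First, a definable $X\subseteq F$ is shown to have dimension $0$ exactly when some map $(x_1,x_2)\mapsto x_1+ax_2$ is injective on $X^2$. Second, a fibration lemma computes the dimension of a set whose fibres have constant dimension. Third, an induction on the number of variables splits a general set according to the dimensions of its fibres. The induction is needed because the test by one injective map loses a factor of two in the exponent, so it tells $0$ from $1$ but does not tell $d$ from $d+1$ in general.

We replace these three steps by one union bound. The loss disappears if several linear maps are allowed, and each point only has to be alone in its fibre for one of them. For a definable $X\subseteq F^n$ and an integer $d\geq0$, this gives the following first-order criterion (Corollary \ref{cor-main}):
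\begin{quote}
$\dl(X)\le d$ if and only if there are $3d+2$ linear maps $F^{3n}\to F^{3d+2}$ such that every point of $X^3$ is the only point of $X^3$ in its fibre under at least one of them.
\end{quote}
The counting behind this uses neither the automorphism nor integrality. It therefore proves more: $\dl$ is continuous in \emph{every} infinite ultraproduct of finite fields with extra structure, in the given language (Theorem \ref{thm-cont}). We are not aware of an earlier statement of this result.

The combinatorial idea is borrowed from complexity theory. Lemma \ref{lem-code} is Sipser's coding lemma \cite{Sip} with $\Fq_q$ in place of $\Fq_2$. Stockmeyer \cite{Sto} used that lemma, together with Cartesian powers, for approximate counting, and Je\v{r}\'abek \cite{Jer} developed the method in bounded arithmetic. What we add is the observation that, at the scale of coarse dimension, a bounded number of matrices of bounded size suffices. One can then quantify over them in the language of rings.

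Section \ref{sec2} recalls the definitions and proves the main theorem. Section \ref{sec3} is not needed for that proof. It gives an elementary argument for the strict order property and TP2, and an example in which $\dl$ is continuous but not definable.

\medskip
\noindent\emph{Notations:} The letters $x,y$ may stand for tuples of variables. We write $|x|$ and $|\varphi|$ for the lengths of a tuple and of a formula, and $\varphi(K^{|x|},b)$ for the set of solutions of $\varphi(x,b)$ in $K$. The set of primes is $\mathbb P$, and $\Frob_p$ is the map $x\mapsto x^p$. ``Almost all'' refers to the ultrafilter in use.

\section{Coarse pseudofinite dimension}\label{sec2}

Throughout, $F=\prod_{i\in I}K_i/\U$ is an infinite ultraproduct, where $K_i$ is a field with $q_i$ elements, possibly carrying extra structure. Thus $q_i\to\infty$ along $\U$. A set $X\subseteq F^n$ is \emph{internal} if it has the form $\prod_{i\in I}X_i/\U$. Definable sets are internal.

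\begin{definition}\label{def-dim}
The \textsl{coarse dimension} of an internal set $X\subseteq F^n$ is
\[
\dl(X):=\lim_{i\to\U}\log_{q_i}|X_i|.
\]
It lies in $[0,n]$ if $X\neq\emptyset$, and $\dl(\emptyset)=-\infty$. For a finite tuple $a$ and $A\subseteq F$, let $\dl(a/A)$ be the infimum of $\dl(X)$ over the $A$-definable sets $X$ containing $a$. We call $\dl$
\begin{itemize}
\item \textsl{continuous} if for every parameter-free formula $\varphi(x,y)$ and all reals $s<t$ there is a $\emptyset$-definable set $D$ such that
\[
\{b:\dl(\varphi(x,b))\le s\}\subseteq D\subseteq\{b:\dl(\varphi(x,b))<t\};
\]
\item \textsl{definable} if it is continuous and, for each $\varphi(x,y)$, the number $\dl(\varphi(x,b))$ takes only finitely many values as $b$ varies;
\item \textsl{additive} if $\dl(ab/A)=\dl(a/Ab)+\dl(b/A)$ for all $a,b,A$.
\end{itemize}
\end{definition}

\begin{fact}\label{fact-add}\cite[Lemma 2.10]{Hru}
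Continuity of $\dl$ implies additivity.
\end{fact}

As in \cite{Zou}, this fact is used only for the additivity clause of the main theorem. Its standard proof is recalled at the end of this section. The next fact is needed in order to define $\mathcal S$.

\begin{fact}\label{fact-cdm}\cite[Main Theorem]{CDM}
To each ring formula $\psi(x,y)$ one can attach a constant $C_\psi>0$ and a finite set $D_\psi\subseteq\{0,\ldots,|x|\}\times\mathbb R^{>0}$ with the following property. Every non-empty set $X=\psi(\Fq_q^{|x|},b)$, in any finite field $\Fq_q$, satisfies
\[
\bigl||X|-\mu q^d\bigr|\le C_\psi\, q^{d-1/2}\qquad\text{for some }(d,\mu)\in D_\psi .
\]
\end{fact}

Fix these constants. Let $\mathcal L_\sigma$ be the language of rings with an extra unary function symbol $\sigma$. For an $\mathcal L_\sigma$-formula $\varphi$ and a prime $p$, let $\varphi_p$ be the ring formula obtained by reading $\sigma$ as the $p$-th power. In $(\Fq_{p^k},\Frob_p)$ the formulas $\varphi$ and $\varphi_p$ are equivalent.

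\begin{definition}\cite[Section 2]{Zou}
The class $\mathcal S$ consists of the ultraproducts $\prod_{p\in\mathbb P}(\Fq_{p^{k_p}},\Frob_p)/\U$, with $\U$ non-principal, such that
\begin{equation}\label{eq-growth}
k_p\ \geq\ \max\left\{\mu,\ \frac1\mu,\ 2\log_p\frac{2C_{\varphi_p}}{\mu}\right\}
\end{equation}
for every prime $p$, every parameter-free $\mathcal L_\sigma$-formula $\varphi(x,y)$ with $|\varphi|\le p$, and every $(d,\mu)\in D_{\varphi_p}$.
\end{definition}

This is the condition written $k_p\geq f(p,p)$ in \cite{Zou}. It is designed to give integrality, and the following computation is Zou's, in condensed form.

\begin{theorem}\label{thm-int}
If $F\in\mathcal S$ and $X\subseteq F^n$ is definable and non-empty, then $\dl(X)\in\{0,\ldots,n\}$.
\end{theorem}
\begin{proof}
Write $X=\varphi(F^n,b)$ with $b=(b_p)_p/\U$, and put $q=p^{k_p}$ and $X_p=\varphi_p(\Fq_q^n,b_p)$. For almost all $p$ we have $X_p\neq\emptyset$ and $|\varphi|\le p$. Let $(d_p,\mu_p)$ be the pair that Fact \ref{fact-cdm} gives for $X_p$. By \eqref{eq-growth}, the error term is at most $\frac12\mu_pq^{d_p}$, and $1/k_p\le\mu_p\le k_p$. So $|X_p|/q^{d_p}$ lies between $1/(2k_p)$ and $2k_p$, and
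\[
\bigl|\log_q|X_p|-d_p\bigr|\le\log_q(2k_p)\le\log_q(2\log_2q)\longrightarrow0 .
\]
Hence $\dl(X)=\lim_{p\to\U}d_p\in\{0,\ldots,n\}$.
\end{proof}

We turn to definability, for which we need a first-order way of saying that a set is small.

\begin{definition}
Let $K$ be a field, $Y\subseteq K^N$ and $r\geq1$. A matrix $A$ \textsl{isolates} $u\in Y$ if $Av\neq Au$ for all $v\in Y\setminus\{u\}$. The set $Y$ is \textsl{$r$-codable} if there are $r$ matrices of size $r\times N$ such that each point of $Y$ is isolated by one of them, that is,
\begin{equation}\label{eq-code}
\exists A_1,\ldots,A_r\in K^{r\times N}\quad\forall u\in Y\quad\bigvee_{j=1}^r\ \forall v\in Y\ (A_jv=A_ju\rightarrow v=u).
\end{equation}
\end{definition}

\begin{lemma}[after Sipser \cite{Sip}]\label{lem-code}
For every $Y\subseteq\Fq_q^N$ and $r\geq1$,
\[
|Y|\le q^{r-1}\quad\Longrightarrow\quad Y\text{ is $r$-codable}\quad\Longrightarrow\quad|Y|\le rq^r .
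\]
\end{lemma}
\begin{proof}
Suppose $|Y|\le q^{r-1}$, and choose $A_1,\ldots,A_r$ independently and uniformly at random. If $v\neq u$, then $A_j(v-u)$ is uniform in $\Fq_q^r$, so it vanishes with probability $q^{-r}$. Thus $A_j$ fails to isolate a given $u\in Y$ with probability at most $|Y|q^{-r}\le 1/q$, and all $r$ matrices fail with probability at most $q^{-r}$. The probability that this happens for some $u\in Y$ is at most $|Y|q^{-r}<1$, so $Y$ is $r$-codable.

For the second implication, each $A_j$ is injective on the set of points it isolates, so it isolates at most $q^r$ points.
\end{proof}

\begin{theorem}\label{thm-cont}
In any infinite ultraproduct $F$ of finite fields with extra structure, $\dl$ is continuous.
\end{theorem}
\begin{proof}
Let $\varphi(x,y)$ and $s<t$ be given. If $s<0$, let $D$ be defined by $\neg\exists x\,\varphi(x,y)$. Otherwise choose positive integers $m,r$ with
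\[
ms+1<r<mt,
\]
as we can once $m(t-s)>2$. Let $D$ be the set of $b$ for which the Cartesian power $\varphi(F^{|x|},b)^m$ is $r$-codable. Condition \eqref{eq-code} quantifies over a fixed finite number of field elements, so $D$ is $\emptyset$-definable.

Fix $b$ and write $X=\varphi(F^{|x|},b)=\prod_iX_i/\U$. By \L o\'s's theorem, $b\in D$ if and only if $X_i^m$ is $r$-codable for almost all $i$. Now apply Lemma \ref{lem-code}. If $\dl(X)\le s$, then $|X_i|^m\le q_i^{r-1}$ for almost all $i$, so $b\in D$. If $b\in D$, then $|X_i|^m\le rq_i^r$ for almost all $i$, so $\dl(X)\le r/m<t$.
\end{proof}

The main theorem of \cite{Zou} follows at once.

\begin{corollary}\label{cor-main}
Let $F\in\mathcal S$. In the language $\mathcal L_\sigma$, the dimension $\dl$ is integer-valued on non-empty definable sets, definable, and additive. Moreover, for every definable $X\subseteq F^n$ and every integer $d\geq0$,
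\[
\dl(X)\le d\quad\Longleftrightarrow\quad X^3\text{ is $(3d+2)$-codable}.
\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm-int}, $\dl$ is integer-valued and takes finitely many values on each definable family. By Theorem \ref{thm-cont} it is continuous. Hence it is definable, and it is additive by Fact \ref{fact-add}. For the equivalence, take $s=d$, $t=d+1$, $m=3$ and $r=3d+2$ in the proof of Theorem \ref{thm-cont}.
\end{proof}

For completeness we recall why Fact \ref{fact-add} holds.

\begin{proof}[Proof of Fact \ref{fact-add}]
Put $\alpha=\dl(a/Ab)$, $\beta=\dl(b/A)$ and $\gamma=\dl(ab/A)$, and let $\varepsilon>0$. By intersecting three sets, find an $A$-definable $Z\ni(a,b)$, with fibres $Z_c=\{x:(x,c)\in Z\}$, such that
\[
\dl(Z_b)<\alpha+\varepsilon,\qquad\dl(\{c:Z_c\neq\emptyset\})<\beta+\varepsilon,\qquad\dl(Z)<\gamma+\varepsilon .
\]
Since $\dl(Z_b)\geq\alpha$, two applications of continuity give an $A$-definable $B\ni b$ with $|\dl(Z_c)-\alpha|<\varepsilon$ for all $c\in B$. For almost all $i$, every fibre of $Z_i$ over $B_i$ has size between $q_i^{\alpha-\varepsilon}$ and $q_i^{\alpha+\varepsilon}$, since a sequence of exceptions would give an exceptional $c\in B$. Summing over these fibres, we see that $W=\{(x,c)\in Z:c\in B\}$ satisfies $|\dl(W)-\dl(B)-\alpha|\le\varepsilon$. As $\gamma\le\dl(W)<\gamma+\varepsilon$ and $\beta\le\dl(B)<\beta+\varepsilon$, we get $|\gamma-\beta-\alpha|\le2\varepsilon$.
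\end{proof}

\section{Wildness of $\mathcal S$}\label{sec3}

The members of $\mathcal S$ are untame because the internal subsets of the fixed field $\Fix(F)=\{x\in F:\sigma(x)=x\}$ are uniformly definable. In \cite[Theorem 4.1]{Zou} this is proved, more generally, for logarithmically small subsets of a pseudofinite field, using an irreducibility criterion of Duret and an effective Lang--Weil bound. For the fixed field itself, linear algebra is enough. We use multiples of the image of $z\mapsto z^p-z$, a known source of the independence property (see \cite{Dur,KSW}).

\subsection{Non-tameness}

Consider the following formula in three single variables:
\[
\chi(x,y,w):=\quad\sigma(x)=x\ \wedge\ \exists z\ \bigl(y=(w-x)(\sigma(z)-z)\bigr).
\]

\begin{lemma}\label{lem-trace}
Let $K=(\Fq_{p^k},\Frob_p)$ with $k\geq p$, and let $\tau$ generate $K$ over $\Fq_p$. Then every subset of $\Fq_p$ equals $\chi(K,y,\tau)$ for some $y\in K$.
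\end{lemma}
\begin{proof}
The elements $1/(\tau-a)$, for $a\in\Fq_p$, are linearly independent over $\Fq_p$. Indeed, if $\sum_ac_a/(\tau-a)=0$, then $\tau$ is a root of $\sum_ac_a\prod_{a'\neq a}(T-a')$. This polynomial has degree less than $k$, so it is zero, and evaluating it at $a$ gives $c_a=0$. Since the trace form of $K/\Fq_p$ is non-degenerate, the linear map
\[
L:K\to\Fq_p^{\,p},\qquad y\mapsto\Bigl(\Tr\frac{y}{\tau-a}\Bigr)_{a\in\Fq_p}
\]
is onto. By the additive form of Hilbert's Theorem 90, the elements of trace zero are exactly those of the form $z^p-z$. So $\chi(K,y,\tau)$ is the set of $a\in\Fq_p$ at which $L(y)$ vanishes, and this can be any subset of $\Fq_p$.
\end{proof}

\begin{corollary}
The theory of every $F\in\mathcal S$ has the strict order property and TP2.
\end{corollary}
\begin{proof}
Let $\varphi$ be the formula $\sigma(x)=x$. Then $\varphi_p$ has exactly $p$ solutions in $\Fq_{p^j}$ for every $j$. Some pair in $D_{\varphi_p}$ serves for infinitely many $j$, and this pair can only be $(0,p)$. So \eqref{eq-growth} gives $k_p\geq p$ whenever $p\geq|\varphi|$. By Lemma \ref{lem-trace} and \L o\'s's theorem, the instances of $\chi$ define all internal subsets of the infinite set $\Fix(F)$, and in particular all finite ones.

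We conclude as in \cite{Zou}. The instances of $\chi$ include arbitrarily long strictly increasing chains, which gives the strict order property. Given $n$, choose distinct $e_\eta\in\Fix(F)$ indexed by the maps $\eta:\{1,\ldots,n\}\to\{1,\ldots,n\}$, and put $E_{ij}=\{e_\eta:\eta(i)=j\}$. The sets in each row are pairwise disjoint, while $e_\eta\in\bigcap_iE_{i\eta(i)}$ for every $\eta$. Compactness gives TP2.
\end{proof}

The same coding shows that Theorem \ref{thm-cont} applies in cases where the conclusion of Theorem \ref{thm-int} fails.

\begin{example}\label{ex}
Let $F=\prod_{p\in\mathbb P}(\Fq_{p^p},\Frob_p)/\U$ with $\U$ non-principal. In each factor $K$, the map $L$ above is a bijection. If $\chi(K,y',\tau)=E$, then the formula
\[
\forall x\,\bigl(\chi(x,y',\tau)\rightarrow\chi(x,y,\tau)\bigr)
\]
says that $L(y)$ vanishes on $E$, so it has $p^{p-|E|}$ solutions $y$. Taking $|E|=\lfloor(1-s)p\rfloor$ yields a subset of $F$ of dimension $s$, for any $s\in[0,1]$, and all these sets lie in one definable family. Thus $\dl$ is continuous and additive, but neither integer-valued nor definable.
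\end{example}

\subsection{Further remarks}

\begin{enumerate}
\item Corollary \ref{cor-main} holds with the same proof for an infinite ultraproduct of difference fields $(\Fq_{p_i^{k_i}},x\mapsto x^{p_i^{m_i}})$, including those of positive characteristic. One reads $\sigma$ as the $p_i^{m_i}$-th power, and assumes that for each $\varphi$ the corresponding inequality \eqref{eq-growth} holds for almost all $i$.
\item By \cite[Theorem C]{HHYZ}, the condition $k_p\to\infty$ already makes $\dl$ integer-valued on quantifier-free types. Example \ref{ex} shows that this condition does not suffice for arbitrary formulas. Continuity and additivity need no growth condition at all.
\item Theorem \ref{thm-cont} relies on normalising by the whole field, since the target space $F^r$ is the yardstick against which sets are measured. It says nothing about coarse dimension normalised by a much smaller set, such as $\Fix(F)$.
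\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BB}
Martin Bays and Emmanuel Breuillard.
Projective geometries arising from Elekes--Szab\'o problems.
arXiv:1806.03422, 2018.

\bibitem{CDM}
Zo\'e Chatzidakis, Lou van den Dries, and Angus Macintyre.
Definable sets over finite fields.
{\em Journal f\"ur die reine und angewandte Mathematik}, 427:107--135, 1992.

\bibitem{Dur}
Jean-Louis Duret.
Les corps faiblement alg\'ebriquement clos non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance.
In {\em Model Theory of Algebra and Arithmetic}, pages 136--162. Springer, 1980.

\bibitem{HS}
Yuyan He and Sergei Starchenko.
Sum-product phenomenon via dimension.
arXiv:2607.03384, 2026.

\bibitem{HHYZ}
Martin Hils, Ehud Hrushovski, Jinhe Ye, and Tingxiang Zou.
Lang--Weil type estimates in finite difference fields.
arXiv:2406.00880, 2024.

\bibitem{Hru}
Ehud Hrushovski.
On pseudo-finite dimensions.
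{\em Notre Dame Journal of Formal Logic}, 54(3--4):463--495, 2013.

\bibitem{HW}
Ehud Hrushovski and Frank Wagner.
Counting and dimensions.
{\em London Mathematical Society Lecture Note Series}, 350:161--176, 2008.

\bibitem{Jer}
Emil Je\v{r}\'abek.
Approximate counting by hashing in bounded arithmetic.
{\em The Journal of Symbolic Logic}, 74(3):829--860, 2009.

\bibitem{KSW}
Itay Kaplan, Thomas Scanlon, and Frank O. Wagner.
Artin--Schreier extensions in NIP and simple fields.
{\em Israel Journal of Mathematics}, 185:141--153, 2011.

\bibitem{Sip}
Michael Sipser.
A complexity theoretic approach to randomness.
In {\em Proceedings of the 15th ACM Symposium on Theory of Computing}, pages 330--335, 1983.

\bibitem{Sto}
Larry Stockmeyer.
On approximation algorithms for \#P.
{\em SIAM Journal on Computing}, 14(4):849--861, 1985.

\bibitem{Zou}
Tingxiang Zou.
Pseudofinite difference fields and counting dimensions.
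arXiv:1806.10026, 2018.

\end{thebibliography}

\end{document}
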